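\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\Gamma}
\newcommand{\cG}{\overline{\Gamma}}
\newcommand{\R}{\mathbb R}
\newcommand{\ON}{^{\frac1N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\vskip .35in\centerline{\large\bf #1}\nobreak\medskip}
\newcommand{\lead}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\blacksquare$\par}
\newcommand{\refitem}[1]{\par\smallskip\noindent[#1]\ }

\begin{document}

\title[Rolle's theorem and G\aa rding duality]
{Rolle's Theorem, G\aa rding Duality\\ and the GM/AM Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip

Harvey and Lawson attach to each G\aa rding polynomial $\g$ a dual function $\g^*$, and prove a sharp inequality of GM/AM type for the pair. We derive this inequality, with its equality and boundary cases, by counting the zeros of the derivative of a polynomial in one variable. The count shows that $\g$ has exactly one critical point on each compact slice of its cone. No eigenvalue formulas, concavity or exhaustion functions are needed, and the classical GM/AM inequality is not assumed. The duality theorem for $\g^*$ is then deduced.

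\head{Table of Contents}

\hskip .5in 1. Introduction

\hskip .5in 2. G\aa rding Polynomials Along Lines

\hskip .5in 3. The Slice Theorem

\hskip .5in 4. The GM/AM Inequality

\hskip .5in 5. The Duality Theorem

\hskip .8in Appendix A. A Proof of G\aa rding's Theorem

\head{1. Introduction}

Let $\g$ be a real homogeneous polynomial of degree $N\ge1$ on a finite dimensional inner product space $V$, and let $\G$ be a component of $\{\g>0\}$. Suppose $\G$ contains a vector $e$ such that, for every $v\in V$, all roots of $t\mapsto\g(te+v)$ are real. Then $\g$ is called a {\bf G\aa rding polynomial} with {\bf G\aa rding cone} $\G$. The basic examples are $x_1\cdots x_N$ on the positive orthant and the determinant on the positive definite matrices.

The {\bf edge} of $\G$ is $E\equiv\cG\cap(-\cG)$. The {\bf open polar} $\G^*$ is the relative interior of $\G^0\equiv\{y:\ip xy\ge0\ \ \forall\,x\in\G\}$. Harvey and Lawson [HL] show that the {\bf gradient map}
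$$
F(x)\ \equiv\ D_x\log\g
$$
takes $\G/E$ bijectively onto $\G^*$, and they define the {\bf dual function} on $\G^*$ by
$$
\g^*(F(x))\ \equiv\ \frac1{\g(x)}. \eqno(1.1)
$$
We give short proofs of their two principal results, for every G\aa rding polynomial:

\medskip
$\bullet$\ \ The {\bf GM/AM inequality} [HL, Theorem 12.1].

$\bullet$\ \ The {\bf duality theorem} [HL, Theorem 10.1], together with the gradient diffeomorphism theorem [HL, Theorem 7.4] on which both rest.
\medskip

\noindent
The first of these reads as follows.

\lead{THEOREM 4.1.} {\sl {\rm (1)} If $x\in\G$ and $y\in\G^*$, then
$$
\g(x)\ON\,\g^*(y)\ON\ \le\ \tfrac1N\ip xy .
$$
Equality holds exactly when $y=\lambda F(x)$ for some $\lambda>0$, and then $\ip xy=\lambda N$.

{\rm (2)} If also $\g^*(y)=1$, then $\g(x)\ON\le\frac1N\ip xy$, with equality exactly when $y=N\,D_x\g\ON$.

{\rm (3)} For every $x$ in the closed cone $\cG$,}
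$$
\g(x)\ON\ =\ \inf\left\{\tfrac1N\ip xy\ :\ y\in\G^*,\ \g^*(y)=1\right\}.
$$

The edge is easily removed (\S2), so assume $E=\{0\}$. For $y\ne0$ define the {\bf slice}
$$
\Sigma(y)\ \equiv\ \{z\in\cG:\ip zy=N\}.
$$
Part (1) above is obtained by rescaling the following statement.

\lead{SLICE THEOREM 3.2.} {\sl The map $F$ is a bijection from $\G$ onto $\G^*$, and $F^{-1}(y)$ is the unique maximum point of $\g$ on $\Sigma(y)$.}
\medskip

The equation $F(x)=y$ says that $x$ is a critical point of $\g$ on $\Sigma(y)$. On a line through $x$, Rolle's Theorem already supplies as many critical points as the degree allows. Hence $x$ is one of those it supplies: it lies between two zeros of $\g$, and it is the maximum point between them. Thus the slice is bounded and $x$ is its only maximum point. Conversely, a compact slice has a maximum point.

The duality theorem (Theorem 5.1) states that $\g^*$ is real analytic, homogeneous, strictly log-concave and monotone, that it tends to zero at $\partial\G^*$, and that it provides exhaustion functions for $\G^*$. In [HL] it precedes the inequality. Here it comes last, since the inequality gives most of its parts in a few lines each.

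\bigskip
\centerline{\bf Earlier Work}
\medskip

The proof of the inequality in [HL] has four stages. An eigenvalue formula for $D\log\g$ shows that $F$ maps into $\G^*$. A second one, for $D^2\log\g$, gives strict concavity and hence injectivity. An exhaustion theorem, proved by a growth estimate, gives surjectivity. Finally the classical GM/AM inequality and its equality case are applied to the eigenvalues. Below, one count of zeros (Lemma 3.1) replaces the first, second and fourth stages, and compactness of the slice replaces the third. Both proofs start from G\aa rding's theorem [G\aa r], which is proved in Appendix A. No result of [HL] is used.

The closest other treatment is that of Pham [Ph, \S5], who studies a dual function of $\g\ON$ and its basic inequality when $E=\{0\}$. He quotes the bijectivity of $F$ from Renegar [Re, Theorem 27], and he too applies the classical inequality to eigenvalues. This bijectivity is well known in optimization (see also [Sa, \S7.1]). G\"uler [G\"ul] showed that $-\log\g$ is a logarithmically homogeneous self-concordant barrier, and the Legendre duality theory of Nesterov and Nemirovskii [NN, \S2.4] for such barriers yields the bijection and a logarithmic form of the inequality.

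Our ingredients are classical, and only the way they are combined is offered as new. Maximizing a product with fixed sum is Maclaurin's approach to GM/AM. The maximum point on a slice is its analytic center (cf.\ [So]). For products of linear forms, the presence of one critical point in each bounded chamber is familiar from [V]. The count in Lemma 3.1 is the usual proof that the derivative of a real-rooted polynomial is real-rooted. Dual functions defined by an extremal problem occur in Kuo and Trudinger [KT] for the elementary symmetric functions, and in the theory of antinorms [Pr]. With such a definition the bare inequality is automatic. What has to be proved is agreement with (1.1) and the equality case, and the Slice Theorem gives both.

\head{2. G\aa rding Polynomials Along Lines}

We need the following part of G\aa rding's theory.

\lead{THEOREM 2.1 ([G\aa r]; see Appendix A).} {\sl The set $\G$ is an open convex cone. For $x\in\G$ and $v\in V$, the polynomial $t\mapsto\g(x+tv)$ has only real roots. (It may be a positive constant.)}
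\medskip

Because $\G$ is a component of $\{\g>0\}$, we have $\g=0$ on $\partial\G$, and a ray starting in $\G$ remains there until $\g$ vanishes. Hence, for any $x\in\G$,
$$
v\in\cG\quad\iff\quad \g(x+tv)\ \text{has no root $t>0$}. \eqno(2.1)
$$
Here $\Rightarrow$ holds because $\G+\cG\subset\G$, and $\Leftarrow$ because $v=\lim_{t\to\infty}(x+tv)/t$. Apply (2.1) to $\pm v$. Since there are no non-real roots, we get
$$
v\in E\quad\iff\quad \g(x+tv)\ \text{is constant in $t$}. \eqno(2.2)
$$

\lead{Removing the Edge.} Let $\pi$ be the orthogonal projection onto $S\equiv E^\perp$. We have $\G+E=\G$, and by (2.2) the identity $\g=\g\circ\pi$ holds on $\G$, hence on $V$. So $\g|_S$ is a G\aa rding polynomial with cone $\G\cap S$ and trivial edge. Its polar cone in $S$ is again $\G^0$, and its gradient map $F_S$ satisfies $F=F_S\circ\pi$. Also $\ip xy=\ip{\pi x}y$ for $y\in\G^0$. Thus Theorem 4.1 for $\g|_S$ is the same statement as for $\g$, and Theorems 3.2 and 5.1 apply to $\g$ with $\G$ read as $\G\cap S\cong\G/E$.

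\medskip
{\bf In \S\S3--5, and in the rest of this section, we assume $E=\{0\}$.}
\medskip

By the Bipolar Theorem $(\G^0)^0=\cG$ [Ro, Theorem 14.1], any vector orthogonal to $\G^0$ lies in $E$. So $\G^0$ spans $V$, and $\G^*$ is its ordinary interior. Therefore
$$
\begin{aligned}
y\in\G^*\ &\iff\ \exists\,\epsilon>0\ \text{ with }\ \ip vy\ge\epsilon|v|\quad\forall\,v\in\cG\\
&\iff\ \ip vy>0\quad\forall\,v\in\cG-\{0\}.
\end{aligned} \eqno(2.3)
$$
Indeed, the middle condition says that the $\epsilon$-ball about $y$ lies in $\G^0$, and it follows from the last one by compactness of the unit sphere.

\head{3. The Slice Theorem}

\lead{Lemma 3.1 (Rolle's Count).} {\sl Let $p$ be a non-constant real polynomial with only real roots, and suppose $p(0)>0$ and $p'(0)=0$. Then $0$ lies between two consecutive roots $a<0<b$ of $p$, and it is the unique maximum point of $p$ on $[a,b]$. Moreover, $p''(0)<0$.}

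\lead{Proof.} Let $p$ have degree $d$ and $k$ distinct roots. These roots account for $d-k$ zeros of $p'$, counted with multiplicity. In each of the $k-1$ gaps between them, a maximum point of $|p|$ is a further zero of $p'$. This makes $d-1=\deg p'$ zeros. So there are no others, and the one in each gap is simple. Since $0$ is a zero of $p'$ but not of $p$, it is the only zero of $p'$ in some gap $(a,b)$. It is therefore the only maximum point of $|p|=p$ there, and $p''(0)\neq0$, which forces $p''(0)<0$. \done

\medskip
The assertion about $p''(0)$ will not be used until \S5.

Euler's formula gives $\ip x{F(x)}=N$ for $x\in\G$. It follows that
$$
F(x)=y\quad\iff\quad x\ \text{is a critical point of $\g$ on the hyperplane}\ \ip{\,\cdot\,}y=N. \eqno(3.1)
$$
Indeed, a point $x\in\G$ of this hyperplane is critical exactly when $F(x)=\mu y$ for some $\mu\in\R$, and pairing with $x$ gives $\mu=1$.

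\lead{SLICE THEOREM 3.2.} {\sl The map $F$ is a bijection from $\G$ onto $\G^*$, and $F^{-1}(y)$ is the unique maximum point of $\g$ on $\Sigma(y)$.}

\lead{Proof.} Let $x\in\G$ and $y\equiv F(x)$. For each non-zero $v\perp y$ the polynomial
$$
p(t)\ \equiv\ \g(x+tv) \eqno(3.2)
$$
has only real roots by Theorem 2.1, is non-constant by (2.2), and satisfies $p'(0)=\g(x)\ip vy=0$. So Lemma 3.1 applies to it.

If $z\in\Sigma(y)$ and $z\ne x$, take $v=z-x$. By convexity of $\G$ we have $p>0$ on $[0,1)$. Hence $b\ge1$ and
$$
\g(z)\ =\ p(1)\ <\ p(0)\ =\ \g(x).
$$
Thus $x$ is the unique maximum point on $\Sigma(y)$. In particular, $y$ determines $x$.

Since each $p$ has a positive root, (2.1) shows that $\cG$ contains no non-zero $v\perp y$. If some $w\in\cG-\{0\}$ had $\ip wy\le0$, then $w+sx$ would be such a vector for a suitable $s\ge0$. (For $s>0$ it lies in $\G$, so it is not zero.) Hence $y\in\G^*$ by (2.3).

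Conversely, let $y\in\G^*$. By (2.3) the slice $\Sigma(y)$ is compact and meets $\G$. As $\g=0$ on $\partial\G$, the maximum of $\g$ on $\Sigma(y)$ occurs at some $x\in\G$, and $F(x)=y$ by (3.1). \done

\medskip
So (1.1) defines a positive function on $\G^*$, namely
$$
\g^*(y)\ =\ \frac1{\max_{\Sigma(y)}\g}. \eqno(3.3)
$$
It is homogeneous of degree $N$, because $\Sigma(\lambda y)=\lambda^{-1}\Sigma(y)$ for $\lambda>0$.

\head{4. The GM/AM Inequality}

\lead{THEOREM 4.1.} {\sl {\rm (1)} If $x\in\G$ and $y\in\G^*$, then
$$
\g(x)\ON\,\g^*(y)\ON\ \le\ \tfrac1N\ip xy . \eqno(4.1)
$$
Equality holds exactly when $y=\lambda F(x)$ for some $\lambda>0$, and then $\ip xy=\lambda N$.

{\rm (2)} If also $\g^*(y)=1$, then $\g(x)\ON\le\frac1N\ip xy$, with equality exactly when $y=N\,D_x\g\ON$.

{\rm (3)} For every $x$ in the closed cone $\cG$,}
$$
\g(x)\ON\ =\ \inf\left\{\tfrac1N\ip xy\ :\ y\in\G^*,\ \g^*(y)=1\right\}.
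$$

\lead{Proof of (1):} Put $\lambda\equiv\frac1N\ip xy>0$, so that $x/\lambda\in\Sigma(y)$. By (3.3) we have $\g(x/\lambda)\,\g^*(y)\le1$, which is (4.1). By the Slice Theorem, equality means that $y=F(x/\lambda)=\lambda F(x)$. If $y=\mu F(x)$ for any $\mu$, then Euler's formula shows that $\mu=\lambda$. \done

\lead{Proof of (2):} The value $\g^*(\lambda F(x))=\lambda^N/\g(x)$ is $1$ exactly when $\lambda=\g(x)\ON$, and $\g(x)\ON F(x)=N\,D_x\g\ON$. Now apply (1). \done

\lead{Proof of (3):} The inequality in (2) extends to $x\in\cG$ by continuity. For $\epsilon>0$, let $y_\epsilon\in\G^*$ be the vector giving equality in (2) at the point $x+\epsilon e\in\G$. Then $\g^*(y_\epsilon)=1$ and
$$
\tfrac1N\ip x{y_\epsilon}\ \le\ \tfrac1N\ip{x+\epsilon e}{y_\epsilon}\ =\ \g(x+\epsilon e)\ON .
$$
Let $\epsilon\to0$. \done

\lead{Example 4.2 (The Classical Cases).} For $\g=x_1\cdots x_N$ one has $F(x)=(1/x_1,\dots,1/x_N)$, so $\g^*=\g$. Taking $y=(1,\dots,1)$ in (4.1) gives the classical GM/AM inequality. For the determinant on symmetric $N\times N$ matrices one has $F(A)=A^{-1}$, and (4.1) becomes $(\det A\,\det B)\ON\le\frac1N{\rm tr}(AB)$ for $A,B>0$.

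\lead{Note.} In [HL, (12.3b)] the extremal vector in (2) is printed as $D_x\g\ON$. The factor $N$ is needed: for the determinant at $I$ the extremal vector is $I$, whereas $D_I\g\ON=\frac1NI$. Also, the equality cases are stated there modulo $E$. This makes no difference, since $y$ and $F(x)$ both lie in $E^\perp$.

\head{5. The Duality Theorem}

The next statement contains Theorem 10.1 of [HL], as well as Theorems 7.4, 8.1, 10.5 and 10.8 there.

\lead{THEOREM 5.1.} {\sl The function $\g^*$ is positive and homogeneous of degree $N$ on $\G^*$, and the following hold.

{\rm (1)} $F:\G\to\G^*$ is a real analytic diffeomorphism with negative definite Jacobian, and $\g^*$ is real analytic.

{\rm (2)} $D\log\g^*=F^{-1}$, and $\log\g^*$ is strictly concave, with negative definite Hessian. Moreover, $\G^{**}=\G$ and $\g^{**}=\g$.

{\rm (3)} {\bf (Monotonicity).} If $y,z\in\G^*$, then $\g^*(y+z)\ON\ge\g^*(y)\ON+\g^*(z)\ON$. In particular, $\g^*(y+z)>\g^*(y)$.

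{\rm (4)} {\bf (Boundary Values).} Setting $\g^*=0$ on $\partial\G^*$ makes $\g^*$ continuous on the closure of $\G^*$.

{\rm (5)} For $y\in\G^*$ one has $\log\g^*(y)=\min_{x\in\G}\bigl(\ip xy-\log\g(x)-N\bigr)$.

{\rm (6)} {\bf (Exhaustion).} For fixed $x\in\G$, the function $\ip xy-\log\g^*(y)$ on $\G^*$ is strictly convex with compact sublevel sets. For fixed $y\in\G^*$, the same is true of $\ip xy-\log\g(x)$ on $\G$.}

\medskip
Positivity and homogeneity were noted at (3.3).

\lead{Proof of (1):} Let $y=F(x)$ and $H\equiv F'(x)=D^2_x\log\g$. Since $F$ is homogeneous of degree $-1$, we have $Hx=-y$. Every vector can be written as $sx+v$ with $v\perp y$, and then
$$
\ip{H(sx+v)}{sx+v}\ =\ -Ns^2+\ip{Hv}v .
$$
If $v\ne0$ and $p$ is as in (3.2), then $\ip{Hv}v=p''(0)/p(0)<0$ by Lemma 3.1. Hence $H$ is negative definite. By the analytic Inverse Function Theorem the bijection $F$ has an analytic inverse, and so $\g^*=1/(\g\circ F^{-1})$ is analytic. \done

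\lead{Proof of (2):} Fix $x\in\G$. By Theorem 4.1(1), the maximum of $\g^*$ on $\{w\in\G^*:\ip xw=N\}$ is attained at $y=F(x)$. So $D_y\log\g^*=\mu x$ for some $\mu$, and pairing with $y$ gives $\mu=1$ by Euler's formula. Thus $D\log\g^*=F^{-1}$, whose Jacobian $H^{-1}$ is negative definite. The Bipolar Theorem gives $\G^{**}=\G$, and definition (1.1), applied to $\g^*$, gives $\g^{**}(x)=1/\g^*(y)=\g(x)$. \done

\lead{Proof of (3):} Take $x=F^{-1}(y+z)$ and add the inequalities (4.1) for $y$ and for $z$:
$$
\g(x)\ON\left(\g^*(y)\ON+\g^*(z)\ON\right)\ \le\ \tfrac1N\ip x{y+z}\ =\ 1.
$$
Now use $\g^*(y+z)=1/\g(x)$. \done

\lead{Proof of (4):} If continuity fails, there are $y_j\in\G^*$ with $y_j\to y\in\partial\G^*$ and $\g^*(y_j)\ge c>0$. Since $y\in\G^0-\G^*$, (2.3) provides $v\in\cG-\{0\}$ with $\ip vy=0$. Apply (4.1) to $e+tv$ and $y_j$, and let $j\to\infty$:
$$
0\ <\ c\,\g(e+tv)\ \le\ \left(\tfrac1N\ip ey\right)^N\qquad\forall\,t\ge0 .
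$$
A polynomial which is bounded on a ray is constant. So $v\in E=\{0\}$ by (2.2), a contradiction. \done

\lead{Proof of (5) and (6):} With $s\equiv\ip xy$, the logarithm of (4.1) gives
$$
\Psi(x,y)\ \equiv\ \ip xy-\log\g(x)-\log\g^*(y)\ \ge\ s-N\log(s/N)\ \ge\ N. \eqno(5.1)
$$
Since $\Psi(x,y)=N$ when $y=F(x)$, this proves (5).

By (5.1), $s$ is bounded on any set where $\Psi\le c$. Fix $x$, and choose $\delta>0$ so that the $\delta$-ball about $x$ lies in $\G$. Then $s\ge\delta|y|$ on $\G^*$, so $\{y:\Psi(x,y)\le c\}$ is bounded. It is closed in $V$, because $\Psi(x,y)\to\infty$ at $\partial\G^*$ by (4). For fixed $y$ the argument is the same, using $s\ge\epsilon|x|$ from (2.3) and the vanishing of $\g$ on $\partial\G$. The two functions in (6) differ from $\Psi$ by constants, and they are strictly convex by (2) and (1). \done

\head{Appendix A. A Proof of G\aa rding's Theorem}

For completeness we prove Theorem 2.1 by the standard argument, which goes back to [G\aa r] (see also [Re]). It uses only the continuous dependence of the roots of a polynomial of fixed degree on its coefficients.

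\lead{Real Roots.} Fix $\epsilon>0$. For $(x,v)\in\G\times V$, the polynomial
$$
t\ \longmapsto\ \g(tx+v+i\epsilon e)
$$
has degree $N$, with leading coefficient $\g(x)$. It has no real root $t$, since otherwise $s=i\epsilon$ would be a non-real root of $s\mapsto\g(se+tx+v)$. At $(x,v)=(e,0)$ all its roots equal $-i\epsilon$. As $\G\times V$ is connected, its roots lie in the lower half-plane for every $(x,v)$. Letting $\epsilon\to0$, we see that the real polynomial $t\mapsto\g(tx+v)$ has no root in the open upper half-plane. By conjugation, all its roots are real. The same then holds for $\g(x+tv)$, which equals $t^N\g(t^{-1}x+v)$ when $t\neq0$.

\lead{Convexity.} As a component of the open cone $\{\g>0\}$, the set $\G$ is an open cone. For $x,z\in\G$ the $N$ roots of $t\mapsto\g(tx+z)$ are real and non-zero, and for $z=x$ they all equal $-1$. Since $\G$ is connected, they are negative for every $z\in\G$. Thus $\g$ does not vanish on the ray $z+tx$, $t\ge0$, which therefore stays in $\G$. Hence $x+z\in\G$. \done

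\head{References}

\refitem{G\aa r} L. G\aa rding, {\sl An inequality for hyperbolic polynomials}, J. Math. Mech. {\bf 8} (1959), 957--965.

\refitem{G\"ul} O. G\"uler, {\sl Hyperbolic polynomials and interior point methods for convex programming}, Math. Oper. Res. {\bf 22} (1997), 350--377.

\refitem{HL} F. R. Harvey and H. B. Lawson, Jr., {\sl Duality for G\aa rding operators and a new inequality of GM/AM type}, arXiv:2609.28773.

\refitem{KT} H.-J. Kuo and N. S. Trudinger, {\sl New maximum principles for linear elliptic equations}, Indiana Univ. Math. J. {\bf 56} (2007), 2439--2452. arXiv:math/0607240.

\refitem{NN} Yu. Nesterov and A. Nemirovskii, {\sl Interior-Point Polynomial Algorithms in Convex Programming}, SIAM, Philadelphia, 1994.

\refitem{Ph} D. Pham, {\sl Determinant majorization for hyperbolic polynomials on Euclidean Jordan algebras}, arXiv:2606.16713.

\refitem{Pr} V. Yu. Protasov, {\sl Antinorms on cones: duality and applications}, arXiv:2109.11882.

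\refitem{Re} J. Renegar, {\sl Hyperbolic programs, and their derivative relaxations}, Found. Comput. Math. {\bf 6} (2006), 59--79.

\refitem{Ro} R. T. Rockafellar, {\sl Convex Analysis}, Princeton University Press, 1970.

\refitem{Sa} J. Saunderson, {\sl Certifying polynomial nonnegativity via hyperbolic optimization}, arXiv:1904.00491.

\refitem{So} Gy. Sonnevend, {\sl An ``analytical centre'' for polyhedrons and new classes of global algorithms for linear (smooth, convex) programming}, Lecture Notes in Control and Inform. Sci. {\bf 84}, Springer, 1986, 866--875.

\refitem{V} A. Varchenko, {\sl Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. {\bf 97} (1995), 385--401.

\end{document}
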